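\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\gr}{\mathrm{gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Algebraic realizability in homology spheres]{Algebraic realizability of knot Floer-like complexes in homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the local equivalence classes over the ring $\X$ of Dai, Hom, Stoffregen and Truong that come from complexes over $\F[U,V]$. This extends a theorem of Popovi\'c from $S^3$ to all integer homology spheres and replaces his algorithm by explicit inequalities. We show that the involution $\iota_K$ imposes no further condition, that the algorithm takes $\Theta(n\log n)$ steps in the worst case, and that the corresponding problem for chain homotopy types is NP-complete.
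\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology \cite{OS,Ras} assigns to a knot $K$ in an integer homology sphere $Y$ a bigraded complex $\CFK(Y,K)$ over $\F[U,V]$. Its local equivalence class is an invariant of homology concordance. Dai, Hom, Stoffregen and Truong found two changes of ring after which these classes can be listed. For knots in $S^3$ one sets $UV=0$, and the classes correspond to sequences $a_1,\dots,a_{2n}$ of nonzero integers \cite{DHST1}. For general $Y$ one passes to a larger ring $\X$, and the classes correspond to sequences of parameters
\[
b_i=\epsilon_i\,(p_i,q_i),\qquad \epsilon_i=\pm1,\quad p_i,q_i\in\Z,\quad q_i>0\ \text{ or }\ q_i=0<p_i,
\]
for $1\le i\le 2n$ \cite{DHST2}. The first theory is the case in which every $q_i$ is zero.

\vspace{1em}

A class can belong to a knot only if it comes from a complex over $\F[U,V]$. Answering a question from \cite{DHST1}, Popovi\'c \cite{Pop} determined when this happens in the first theory: the standard complex must lift modulo $U^2V^2$, and an algorithm decides this in at most $n^2+n$ steps. His theorem does not cover other homology spheres, and his realizations are not equipped with the involution that every knot Floer complex carries. We remove both restrictions and give the answer in closed form.

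Put $a_i=\epsilon_ip_i$ if $q_i=0$. Put $a_i=0$ if $q_i>0$ or if $i\notin\{1,\dots,2n\}$.

\begin{definition}\label{def:tip}
An index $i$ is a \emph{tip} if $(p_i,q_i)$ is $(1,0)$ or $(1,1)$. For a tip $i$ and $j\ge1$ let
\[
\alpha_j=\epsilon_ia_{i-j},\qquad \beta_j=\epsilon_ia_{i+j},
\]
except that when $q_i=0$ we subtract $1$ from each of $\alpha_1,\beta_1$ that is negative. The \emph{radius} $r=r_i$ is the least $j$ such that $\alpha_j+\beta_j\ne0$ or $\alpha_j=\beta_j=0$. The tip is \emph{good} if
\[
1/\alpha_r+1/\beta_r<0,\qquad\text{where } 1/0:=0.
\]
\end{definition}

\begin{theorem}\label{thm:main}
The local equivalence class of $C(b_1,\dots,b_{2n})$ is algebraically realizable (Def.~\ref{def:realizable}) if and only if
\begin{enumerate}
\item[(i)] no $b_i$ equals $\pm(p,1)$ with $p\le0$, and
\item[(ii)] every tip is good.
\end{enumerate}
If these conditions hold and the sequence is symmetric, the class is realized by an $\iota_K$-complex. If they hold and every $q_i$ is zero, the realization, with its involution in the symmetric case, can be chosen to have the homology of a knot in $S^3$.

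Testing \textup{(ii)} requires at most $8n\ln n+10n$ pairs $(\alpha_j,\beta_j)$. The same number bounds the steps of the algorithm of \cite{Pop}, and the order $n\log n$ is optimal for that algorithm.
\end{theorem}

Conditions (i) and (ii) are therefore restrictions on actual knots. One consequence concerns the homomorphisms $\varphi_{p,q}$ of \cite{DHST2}, which are signed counts of parameters equal to $\pm(p,q)$.

\begin{corollary}\label{cor:phi}
For every knot in an integer homology sphere, $\varphi_{p,1}=0$ for all $p\le0$.
\end{corollary}

Every parameter not excluded by (i) occurs in some symmetric realizable class (Section~\ref{sec:examples}).

\vspace{1em}

It is natural to ask the same question about chain homotopy types. If we may add a direct summand, there is again a complete answer, valid for arbitrary complexes. If we may not, there is no efficient criterion unless $\mathrm{P}=\mathrm{NP}$.

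\begin{theorem}\label{thm:summand}
A complex over $\X$ is a direct summand of $D\otimes\X$, for some complex $D$ over $\F[U,V]$, if and only if it is partially realizable (Def.~\ref{def:realizable}).
\end{theorem}

\begin{theorem}\label{thm:np}
Deciding whether a knot-like complex over $\F[U,V]/(UV)$ is the reduction of a complex over $\F[U,V]$ is NP-complete. This remains true for symmetric complexes that lift modulo $U^2V^2$.
\end{theorem}

Several ingredients have antecedents. The doubling in Lemma~\ref{lem:construct} and the tunnels in Lemma~\ref{lem:criterion} generalize constructions from \cite{Pop}. For the quotient of a ring by a nonzerodivisor, the analogue of Theorem~\ref{thm:summand} is the weak lifting theorem of Auslander, Ding and Solberg \cite{ADS} and Yoshino \cite{Yos}. Here $\X$ is not a quotient of $\F[U,V]$, and we must also control the complementary summand. In terms of immersed curves \cite{HRW,Han1,Han2}, one can picture a bad tip with $q_i=0$ as a fishtail around one puncture, a familiar obstruction in that setting. We do not use this picture.

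\vspace{1em}

All of our realizations are algebraic. We do not settle whether every symmetric sequence satisfying (i) and (ii) belongs to an actual knot, either in $S^3$ or in a homology sphere. Theorem~\ref{thm:main} shows that no counterexample can be detected using only the gradings, the localized homology and the existence of the involution.

\section{Background and previous work}

Throughout, $\F=\Z/2\Z$ and
\[
S=\F[U,V],\quad W=UV,\quad \R_k=S/(W^k),\quad S_U=S[U^{-1}],\quad S_V=S[V^{-1}].
\]
The bigrading $\gr=(\gr_U,\gr_V)$ has $\gr(U)=(-2,0)$ and $\gr(V)=(0,-2)$. A \emph{complex} is finitely generated, free and bigraded, satisfies $\gr_U\equiv\gr_V \pmod 2$, and has a differential of degree $(-1,-1)$. All bases and matrices are homogeneous. We write $[f,g]=fg+gf$.

\subsection{Knot Floer complexes}
After a grading shift, the complex $D=\CFK(Y,K)$ has the following properties \cite{OS,HM,Zem}; see also \cite[Section 2]{DHST2}.
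\begin{enumerate}
\item \textbf{Homology}: Modulo torsion, $H_*(D\otimes S_U)\cong S_U$ and $H_*(D\otimes S_V)\cong S_V$.
\item \textbf{Involution}: There is a chain map $\iota\colon D\to D$ that exchanges $U$ with $V$ and $\gr_U$ with $\gr_V$, and satisfies $\iota^2\simeq1+\Phi\Psi$. Here $\Phi$ and $\Psi$ are the derivatives of the matrix of the differential with respect to $U$ and $V$.
\end{enumerate}
A pair $(D,\iota)$ with these properties is an \emph{$\iota_K$-complex}. If there is no torsion in (1), we say that $D$ has \emph{the homology of a knot in $S^3$}. In that case $D$ has the correct homology in the sense of \cite{Pop}.

\subsection{Algebraic complexes}
Let $\Lambda=S_U\times S_V$, and embed $S$ in it diagonally. Then $S\cap W^k\Lambda=W^kS$. Define
\[
\X=S+W\Lambda\subset\Lambda .
\]
This is the ring of \cite{DHST2}, whose generators are $U_B=(U,0)$, $W_{B,i}=(U^iV,0)$, $V_T=(0,V)$ and $W_{T,i}=(0,UV^i)$. Note that $\X/W\Lambda=\R_1$.

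A square matrix of degree zero over $\X$ with no constant terms is nilpotent. Indeed, on the first factor of $\Lambda$ each arrow increases $(\gr_V,\gr_U)$ lexicographically, and the second factor is symmetric. Hence a matrix of degree zero is invertible whenever its constant part is, and direct summands of complexes are free.

A complex over $\X$ is \emph{knot-like} if it has property (1). Two knot-like complexes are \emph{locally equivalent} if there are chain maps of degree zero in both directions that induce isomorphisms on homology after inverting $W$.

\begin{definition}
The \emph{standard complex} $C(b_1,\dots,b_{2n})$ has basis $x_0,\dots,x_{2n}$ and one arrow between $x_{i-1}$ and $x_i$ for each $i$. This arrow starts at $x_i$ if $\epsilon_i=1$, and at $x_{i-1}$ otherwise. Its weight is $(U^{p_i}V^{q_i},0)$ for odd $i$ and $(0,V^{p_i}U^{q_i})$ for even $i$. The gradings are fixed by $\gr_U(x_0)=\gr_V(x_{2n})=0$. The sequence is \emph{symmetric} if $b_{2n+1-i}=-b_i$ for all $i$.
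\end{definition}

If every $q_i$ is zero, reduction modulo $W\Lambda$ gives the standard complex $C(a_1,\dots,a_{2n})$ over $\R_1$ of \cite{DHST1}, and we use the same notation for both. Conditions (i) and (ii) are unchanged when all parameters are negated, so the sign convention is immaterial.

\begin{theorem}[{\cite[Theorem 1.3]{DHST2}}]\label{thm:dhst}
Up to a grading shift, $\CFK(Y,K)\otimes\X$ is locally equivalent to a unique standard complex, and its sequence is symmetric.
\end{theorem}

We also need the analogue of \cite[Corollary 6.2]{DHST1}, and include a proof for completeness.

\begin{lemma}\label{lem:split}
If a complex over $\X$ is locally equivalent to a standard complex $C$, then it has $C$ as a direct summand.
\end{lemma}

\begin{proof}
The two local maps compose to an endomorphism $\phi$ of $C$ that is not nilpotent. We show that $\phi$ is invertible.

Order the possible arrows of one parity at a generator as follows. Outgoing arrows are greater than the absence of an arrow, which is greater than incoming arrows. Among outgoing arrows, one whose weight properly divides that of another is greater. Among incoming arrows, it is smaller.

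Let $\phi_{xy}$ be the constant term of the coefficient of $y$ in $\phi x$, and suppose $\phi_{xy}=1$. Comparing coefficients in $d\phi=\phi d$ shows that, for each parity, the arrow at $x$ is at least the arrow at $y$. If the two are equal, with other ends $x^*$ and $y^*$, it also gives $\phi_{x^*y^*}=1$.

To each generator attach the word obtained by walking along $C$ until it ends, beginning with the odd arrow. The word of $x$ is then lexicographically at least the word of $y$. Distinct generators have words of distinct lengths, so $(\phi_{xy})$ is triangular. Taking $x=y$ shows that its diagonal entries are all equal. They equal $1$ because $\phi$ is not nilpotent.
\end{proof}

\section{Algebraic realizability}

\begin{definition}\label{def:realizable}
A complex over $\X$ is \emph{partially realizable} if, in some basis, its differential has entries in the subring $S+W^2\Lambda$. The local equivalence class of a knot-like complex $C$ is \emph{algebraically realizable} if $C$ is locally equivalent to $D\otimes\X$ for some complex $D$ over $S$.
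\end{definition}

Remark~\ref{rem:compare} compares these notions with those of \cite{Pop}. The classification is the following statement.

\begin{proposition}\label{prop}
For a standard complex $C$ the following are equivalent.
\begin{enumerate}
\item The local equivalence class of $C$ is algebraically realizable.
\item $C$ is partially realizable.
\item Conditions \textup{(i)} and \textup{(ii)} hold.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:split} and~\ref{lem:linear} show that (1) implies (2). Lemma~\ref{lem:construct} gives the converse. Lemma~\ref{lem:criterion} is the equivalence of (2) and (3).
\end{proof}

\begin{lemma}\label{lem:linear}
Let $d$ be the matrix of the differential of a complex $C$ over $\X$ in any basis. Then $C$ is partially realizable if and only if $d+W[d,h]$ has entries in $S+W^2\Lambda$ for some matrix $h$ of degree $(2,2)$ over $\Lambda$. In particular, a direct summand of a partially realizable complex is partially realizable.
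\end{lemma}

\begin{proof}
The changes of basis over $\X$ are the products $g_0(1+Wh)$ with $g_0$ invertible over $S$. Conjugation by $g_0$ preserves the property of having entries in $S+W^2\Lambda$, and
\[
(1+Wh)\,d\,(1+Wh)^{-1}\equiv d+W[d,h]\pmod{W^2\Lambda}.
\]
If $d$ is block diagonal, each diagonal block of $[d,h]$ involves only the corresponding blocks of $d$ and $h$. This gives the last statement.
\end{proof}

Let $P=P_N$ be the complex over $S$ generated by $v,v',z$, with
\[
\partial v=V^Nz,\qquad \partial v'=U^Nz,\qquad \gr(v)=(2N,0),\qquad \gr(v')=(0,2N).
\]
It is a truncated \v{C}ech complex. The cycle $\zeta=U^Nv+V^Nv'$ has degree zero and defines a homotopy equivalence $\Lambda\to P\otimes\Lambda$.

\begin{lemma}\label{lem:construct}
If $C$ is partially realizable, there is a complex $D$ over $S$ with $D\otimes\X\cong C\oplus A$. If $C$ is also knot-like, we can arrange that $A\otimes\Lambda$ is contractible.
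\end{lemma}

\begin{proof}
Choose a basis in which the differential $d$ of $C$ has entries in $S+W^2\Lambda$.

\emph{Step 1.} Every nonzero homogeneous element of $S_U$ is a unit times a power of $V$. So $C\otimes S_U$ is a direct sum of complexes of rank one and complexes $S_U\xrightarrow{V^q}S_U$. It is therefore isomorphic to $B_U\otimes S_U$, where $B_U$ is the corresponding sum over $S$. Define $B_V$ likewise and let $B_0=B_U\oplus B_V$. The two inclusions form a chain map
\[
g_0\colon C\otimes\Lambda\to B_0\otimes\Lambda
\]
that has a left inverse.

If $C$ is knot-like, each of $B_U$ and $B_V$ has exactly one summand of rank one, which we may place in degree $(0,0)$. In this case we identify these two summands when forming $B_0$. Then $g_0$ is a homotopy equivalence, since the other summands of $B_V$ are contractible over $S_U$, and vice versa.

\emph{Step 2.} For any $\lambda=(\lambda_U,\lambda_V)\in\Lambda$ and all large $N$, we have $U^N\lambda\in S+W^2\Lambda$. Indeed, $U^N\lambda_U\in S$ and $U^N(\lambda_U+\lambda_V)\in U^2S_V$. The same holds for $V^N\lambda$. Put $B=B_0\otimes P_N$ and $g=g_0\otimes\zeta$. For large $N$ the chain map $g$ has entries in $S+W^2\Lambda$. Over $\Lambda$ it has a left homotopy inverse, and it is a homotopy equivalence if $C$ is knot-like.

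\emph{Step 3.} Choose matrices $\partial$ and $f$ over $S$ with $\partial\equiv d$ and $f\equiv g$ modulo $W^2\Lambda$. Let $F$ be the free $S$-module on the basis of $C$. Let $D=F\oplus F\oplus B$, with the gradings of the second and third summands lowered by $(1,1)$ and $(2,2)$. Consider
\[
M(\partial,f)=\begin{pmatrix}\partial&W&0\\ W^{-1}\partial^2&\partial&0\\ W^{-1}(\partial_Bf+f\partial)&f&\partial_B\end{pmatrix},\qquad
T(\partial,f)=\begin{pmatrix}1&0&0\\ W^{-1}\partial&1&0\\ W^{-1}f&0&1\end{pmatrix}.
\]
Since $d^2=0$ and $g$ is a chain map, $\partial^2$ and $\partial_Bf+f\partial$ have entries in $S\cap W^2\Lambda=W^2S$. Thus $M(\partial,f)$ is defined over $S$. After inverting $W$, we have $T(\partial,f)^2=1$ and
\begin{equation}\label{eq:conj}
M(\partial,f)=T(\partial,f)\,M(0,0)\,T(\partial,f).
\end{equation}
As $M(0,0)^2=0$, the matrix $M(\partial,f)$ is a differential on $D$.

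Equation \eqref{eq:conj} also holds for the pair $(d,g)$. So $M(\partial,f)$ is conjugate to $M(d,g)$ by $T(\partial+d,f+g)$, whose off-diagonal entries lie in $W\Lambda\subset\X$. Hence $D\otimes\X$ is isomorphic to the complex with differential
\[
M(d,g)\colon\ (x,y,b)\longmapsto(dx+Wy,\ dy,\ gy+\partial_Bb).
\]
The first summand is a subcomplex equal to $C$, and the quotient is the cone of $g$. Choose a chain map $k$ and a homotopy $H$ over $\Lambda$ with $kg=1+[d,H]$. Then
\[
(x,y,b)\longmapsto x+W(Hy+kb)
\]
is a chain map defined over $\X$, and it retracts onto $C$. So $D\otimes\X\cong C\oplus A$, where $A$ is the cone of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:summand}]
Combine Lemmas~\ref{lem:linear} and~\ref{lem:construct}.
\end{proof}

\begin{lemma}\label{lem:criterion}
A standard complex is partially realizable if and only if it satisfies \textup{(i)} and \textup{(ii)}.
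\end{lemma}

\begin{proof}
We rewrite Lemma~\ref{lem:linear} as a linear system over $\F$ and then solve it.

\emph{Step 1: the unknowns.} Expand the first component of $d$ as $\delta+V\delta'+\cdots$, with coefficients over $\F[U^{\pm1}]$. Thus $\delta$ and $\delta'$ record the odd arrows with $q_i=0$ and $q_i=1$. Let $\nu$ be the matrix over $\F$ that records the even arrows of weight $(0,V)$.

For $s,t\in\F$, an element $(sU^eV^f,tU^eV^f)$ of $\Lambda$ lies in $S+W^2\Lambda$ exactly when $\max(e,f)\ge2$ or $s=t$. Apply this to the entries of $d+W[d,h]$. The coefficient of $V$ in the first component is $\delta'+[\delta,k]$, where $k$ is an arbitrary homogeneous matrix over $\F[U^{\pm1}]$ of the appropriate degree. The two components must have the same coefficient of $UV$, which we call $\omega$.

So $C$ is partially realizable if and only if there is a matrix $\omega$ over $\F$, supported on pairs of generators whose gradings allow an arrow of weight $UV$, that satisfies two conditions. The \emph{horizontal} condition is that
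\[
\eta=\delta'+\nu+U\omega
\]
agrees with some $[\delta,k]$ in all entries whose $U$-exponent is at most $1$. The \emph{vertical} condition is its mirror image, with the same $\omega$.

\emph{Step 2: the equations.} Suppose the gradings allow an arrow $x\to y$ of weight $U^eV$. Call $e$ the \emph{exponent} of the pair $(x,y)$, and let $\eta(x,y)\in\F$ be the corresponding coefficient of $\eta$. Put $\ell(x)=a$ if $\delta$ has an arrow of weight $U^a$ leaving $x$, put $\ell(x)=-a$ if it has one entering $x$, and put $\ell(x)=0$ otherwise. Let $x^*$ be the other end of this arrow.

Taking commutators with elementary matrices shows that the image of $[\delta,\cdot\,]$ is spanned by the following:
\begin{itemize}
\item single entries $(x,y)$ with $\ell(x)\ge0\ge\ell(y)$, not both zero;
\item sums of the entries $(x,y)$ and $(x^*,y^*)$, where $\ell(x)\ell(y)>0$.
\end{itemize}
In the second case, if $(x,y)$ has exponent $e$, then $(x^*,y^*)$ has exponent $e+\ell(y)-\ell(x)$. The horizontal condition therefore consists of these equations, for pairs $(x,y)$ of exponent at most $1$:
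\begin{enumerate}
\item[(a)] $\eta(x,y)=0$, if $\ell(x)\le0\le\ell(y)$;
\item[(b)] $\eta(x,y)=\eta(x^*,y^*)$, if $\ell(x)\ell(y)>0$ and $(x^*,y^*)$ has exponent at most $1$.
\end{enumerate}
We use the same notation on the vertical side.

\emph{Step 3: the solution.} The indices of $x$ and $y$ have opposite parity, so passing to $(x^*,y^*)$ preserves their sum. The system thus splits into independent systems, one for each index sum $2i-1$. In the $i$th system, inhomogeneous terms occur only at the arrow $b_i$ itself, and only if $i$ is a tip or $q_i=1$ and $p_i\le0$. In the latter case $\ell$ vanishes at both ends of the arrow, and (a) reads $1=0$. This is condition (i). It remains to treat a tip $i$, say of radius $r$.

Let $\pi_j=(x_{i+j},x_{i-1-j})$ if $\epsilon_i=1$, and let $\pi_j$ be the reversed pair otherwise. Let \emph{side $j$} be the horizontal side if $i+j$ is odd, and the vertical side otherwise.

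If $q_i=0$, then on side $1$ the pair $\pi_0$ has exponent $0$ and $\eta(\pi_0)=1$. If $q_i=1$, equation (a) on side $0$ says $\omega(\pi_0)=1$. Then on side $1$ the pair $\pi_0$ has exponent $1$, and again $\eta(\pi_0)=1$.

Let $1\le j\le r$, and consider $(x,y)=\pi_{j-1}$ on side $j$. Apart from the adjustment of $\alpha_1$ and $\beta_1$, which does not change signs, the numbers $-\ell(x)$ and $\ell(y)$ are $\alpha_j$ and $\beta_j$ in some order. If these have opposite signs, then $(x^*,y^*)=\pi_j$, and by induction its exponent is $1+\alpha_j+\beta_j$. The adjustment is what makes this formula correct when $\pi_0$ has exponent $0$. There are three cases.
\begin{itemize}
\item Suppose $j<r$. Then $\pi_j$ has exponent $1$, and (b) says $\omega(\pi_j)=\eta(\pi_{j-1})$. Inductively, $\omega(\pi_j)=1$, so $\eta(\pi_j)=1$ on side $j+1$.
\item Suppose $j=r$ and the tip is good. Either $\alpha_r,\beta_r\le0$ and they are not both zero, or they have opposite signs and positive sum. In both cases no equation on side $r$ involves $\pi_{r-1}$.
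\item Suppose $j=r$ and the tip is not good. If $\alpha_r,\beta_r\ge0$, then (a) gives $\eta(\pi_{r-1})=0$. Otherwise they have opposite signs and negative sum. Then $\pi_r$ has exponent at most $0$, so $\eta(\pi_r)=0$, and (b) gives $\eta(\pi_{r-1})=0$. Both cases contradict $\eta(\pi_{r-1})=1$.
\end{itemize}
So a solution exists only if the tip is good. If it is good, set $\omega=1$ on $\pi_1,\dots,\pi_{r-1}$, and also on $\pi_0$ when $q_i=1$. Set $\omega=0$ on all other pairs of the $i$th system. The equations just examined hold, and all the others read $0=0$.
\end{proof}

\begin{remark}\label{rem:compare}
Suppose every $q_i$ is zero, so that $\delta'=0$. In \cite{Pop}, partial realizability means that $C(a_1,\dots,a_{2n})$ lifts to $\R_2$. This is equivalent to our definition. One direction follows by reducing the matrix $\partial$ of Lemma~\ref{lem:construct} modulo $W^2$.

Conversely, given a lift, the coefficient of $V$ in its differential commutes with $\delta$. This coefficient has odd degree, while the homology of $\delta$ over $\F[U^{\pm1}]$ has rank one. It is therefore of the form $[\delta,k]$. The same holds vertically, so the coefficient $\omega$ of $UV$ in the lift solves the system above. In particular, every lift has a diagonal arrow on each of $\pi_1,\dots,\pi_{r_i-1}$, for every tip $i$.
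\end{remark}

\begin{lemma}\label{lem:involution}
Let $C$ be a symmetric, partially realizable standard complex. Then there is an $\iota_K$-complex $(E,\iota)$ with $E\otimes\X$ locally equivalent to $C$. If every $q_i$ is zero, $E$ has the homology of a knot in $S^3$.
\end{lemma}

\begin{proof}
Call a map \emph{skew} if it exchanges $U$ with $V$, the two gradings, and the two factors of $\Lambda$. The assignment $x_k\mapsto x_{2n-k}$ defines a skew involution $\sigma$ of $C$. Let $u\colon C\otimes\Lambda\to\Lambda$ be the degree-zero projection onto $x_{2n}$ on the first factor and onto $x_0$ on the second. It intertwines $\sigma$ with the skew involution of $\Lambda$.

Apply Lemma~\ref{lem:construct}, using the standard basis in Step 1, and let $j\colon C\to D\otimes\X$ be the resulting inclusion. By \eqref{eq:conj}, the formula $(x,y,b)\mapsto fx+Wb$ defines a chain map $D\to B$ over $S$ whose composite with $j$ is $g$. Projecting $B_0$ onto its summand of rank one gives a chain map
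\[
\rho\colon D\to P\qquad\text{with}\qquad \rho j=u\,\zeta .
\]

Let $\overline D$ be $D$ with $U,V$ and the two gradings exchanged. Let $\tau$ be the skew involution of $E=D\oplus\overline D\oplus P$ that exchanges the bases of $D$ and $\overline D$, exchanges $v$ and $v'$, and fixes $z$. Lower the grading of $P$ by $(1,1)$, and make $E$ the cone of
\[
(\rho,\tau\rho\tau)\colon D\oplus\overline D\to P .
\]
Then $\tau$ is a chain map.

We have $\tau\rho j\sigma=\rho j$, so $(j,\tau j\sigma,0)$ is a chain map $C\to E\otimes\X$. Projection to $D\otimes\X$ and then to $C$ is a left inverse. After inverting $W$, the map $\rho$ is a quasi-isomorphism, so the homology of $E$ has rank one. Hence $E\otimes\X$ is knot-like and locally equivalent to $C$. If every $q_i$ is zero, $\rho$ is already a quasi-isomorphism over $\Lambda$, and so $E\otimes\Lambda\simeq\Lambda$.

It remains to define $\iota$. Let $\partial$ now denote the differential of $E$, and let $H$ be its mixed second derivative in $U$ and $V$. Differentiating $\partial^2=0$ shows that $\Phi$ and $\Psi$ are chain maps and that $[\Phi,\Psi]=[\partial,H]$. The maps $\Phi\Psi$, $\Psi\Phi$ and $H$ all vanish on $P$.

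Let $e$ and $\bar e$ be the coordinate projections onto $D$ and $\overline D$. Both commute with $\partial$ up to maps with image in $P$. So $\Phi\Psi e$ is a chain map and $[\partial,H\bar e]=[\Phi,\Psi]\bar e$. Put
\[
\iota=\tau\,(1+\Phi\Psi e).
\]
Using $\tau\Phi\tau=\Psi$, $\bar e\Phi\Psi e=0$ and $\Phi\Psi=\Phi\Psi(e+\bar e)$, we obtain
\[
\iota^2=(1+\Psi\Phi\bar e)(1+\Phi\Psi e)=1+\Phi\Psi+[\partial,H\bar e].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
For any sequence of length $2n\ge2$, the radii of the tips sum to at most $8n\ln n+10n$.
\end{lemma}

\begin{proof}
Let $s_k$ be the sign of $a_k$. For a tip $i$ and $1\le j<r_i$ we have $s_{i+j}=-s_{i-j}\ne0$.

We claim that three tips $i<k<l$ cannot all have radius greater than $2L$, where $L=l-i$. Suppose they do. Reflecting the position $k$ first in $i$ and then in $l$ gives $s_{k+2L}=s_k\neq0$. Reflecting it first in $l$ and then in $i$ gives $s_{k-2L}=s_k$. Each of these reflections is at a nonzero distance less than $2L$ from its centre, so it is permitted. But reflection in $k$ gives $s_{k+2L}=-s_{k-2L}$, a contradiction.

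Consequently, any $\lfloor R/2\rfloor+1$ consecutive indices contain at most two tips of radius greater than $R$. There are thus at most $8n/(R+1)+2$ such tips in total. Since every radius is at most $n$,
\[
\sum_i r_i\le\sum_{R=0}^{n-1}\Bigl(\frac{8n}{R+1}+2\Bigr)\le 8n\ln n+10n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:phi}]
The classification is Proposition~\ref{prop}, and the involution is supplied by Lemma~\ref{lem:involution}. If every $q_i$ is zero, then $C\otimes\Lambda\simeq\Lambda$, so the complex of Lemma~\ref{lem:construct} has the homology of a knot in $S^3$. Lemma~\ref{lem:count} bounds the cost of testing (ii).

Each step of the algorithm of \cite{Pop} adds one diagonal arrow. It is obtained from an existing arrow of weight $U^eV$ by moving both ends along horizontal arrows, or from one of weight $UV^e$ by moving both ends along vertical arrows. So it lies on a pair $\pi_j$ belonging to some tip $i$. If an arrow is added on $\pi_{r_i}$, its exponent on side $r_i$ is at least $2$, and it cannot be moved further. The algorithm therefore adds at most $\sum r_i$ arrows. The matching lower bound is in Section~\ref{sec:slow}.

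The corollary follows from (i) and Theorem~\ref{thm:dhst}.
\end{proof}

\section{Realizability up to chain homotopy equivalence}

Here a \emph{lift} of a complex over $\R_1$ is a differential over $S$, on the same basis, obtained by adding diagonal arrows. Changes of basis lift to $S$, and arrows of weight $1$ can be cancelled over $S$. So the existence of a lift depends only on the chain homotopy type. As in \cite{DHST1}, a complex over $\R_1$ is knot-like if inverting $U$ or $V$ gives the same homology as it does for $\R_1$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:np}]
A lift is specified by a matrix over $\F$, so the problem is in NP. We reduce from monotone satisfiability, in which each clause has only positive or only negative literals. This problem is NP-complete \cite{Gold}; see \cite[Problem LO2]{GJ}.

\emph{Rectangles.} A generator of \emph{level} $h\in\{0,1,2\}$ at \emph{position} $(a,b)\in\Z^2$ has grading $(h-2a,h-2b)$. An arrow that lowers the level by one can only move weakly down and to the left. It is diagonal if it moves strictly in both directions.

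A \emph{point} is a generator of level $1$ with no arrows. A rectangle $R$ contributes three generators and two arrows
\[
s_R\to e_R\to t_R .
\]
Here $s_R$ has level $2$ and lies at the upper right corner, and $t_R$ has level $0$ and lies at the lower left corner. The \emph{elbow} $e_R$ has level $1$ and lies at one of the other two corners.

In any lift, the coefficient of $t_{R'}$ in $\partial^2s_R$ is a sum over the generators of level $1$ in the closed box $[t_{R'},s_R]$. We say that $R$ \emph{uses} a point $y$ if the lift has both arrows $s_R\to y\to t_R$.

\emph{The complex.} Suppose there are $m$ variables and at most $M$ clauses of each kind. Let $H=10(m+M)$, and take points $y_k=(0,kH)$ for $1\le k\le m$. For the $c$th negative clause, and each variable $k$ in it, take the points and rectangles
\begin{align*}
z_{k,c}&=(cH-2k,\ kH+4M+2-2c),\\
w_{k,c}&=(cH+1,\ kH+2c-2M-1),\\
R_{k,c}&=[-c,\ cH-2k+1]\times[kH+2c-2M-2,\ kH+4M+3-2c],\\
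Q_c&=[cH-2m-1,\ cH]\times[0,\ (m+1)H],
\end{align*}
with elbows at the upper left. Call $R_{k,c}$ a \emph{right wire}.

For the positive clauses, make the same construction with the variables numbered in reverse. Then rotate it by $180^\circ$ about $(0,(m+1)H/2)$, reverse its arrows, and exchange levels $0$ and $2$. This gives the \emph{left wires}, and the two halves share the points $y_k$. Let $C$ be the resulting complex over $\R_1$.

The generators of level $1$ in the relevant boxes are as follows. The rotated statements hold in the left half.
\begin{enumerate}
\item $R_{k,c}$ contains only its elbow and the interior points $y_k$ and $z_{k,c}$. Indeed, as $c$ increases, the left edge moves left, the right edge moves right, the top moves down and the bottom moves up. This excludes the other elbows and points of the right half. The elbows of left wires lie below the right wires of the same variable.
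\item $Q_c$ contains only its elbow and the interior points $z_{k,c}$.
\item $[t_{Q_c},s_{R_{k,c}}]$ contains only $z_{k,c}$. The other points of $Q_c$ lie above this box or to its right.
\item If $R$ is a right wire and $R'$ a left wire of the same variable $k$, then $[t_R,s_{R'}]$ contains only $y_k$. This box lies in $y_k+[-M,M]\times[-2M,2M]$, whereas the elbows of wires differ in height from $y_k$ by at least $2M+3$.
\end{enumerate}

\emph{A lift gives an assignment.} In a lift, the path through the elbow of each rectangle must be cancelled. By (1) and (2), each rectangle therefore uses one of its points. If $Q_c$ uses $z_{k,c}$, then by (3) the wire $R_{k,c}$ does not, so it uses $y_k$. The same holds on the left. By (4), no $y_k$ is used by both a right wire and a left wire. Declare the $k$th variable false if a right wire uses $y_k$, and true otherwise. Every clause is then satisfied.

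\emph{An assignment gives a lift.} Given a satisfying assignment, choose in each clause a variable $k$ that satisfies it. In the right half, let $Q_c$ use $z_{k,c}$ and let $R_{k,c}$ use $y_k$. Let every other wire use its own point $z$. Do the same on the left.

The only remaining terms of $\partial^2$ come from pairs of wires that use the same $y_k$, and such wires lie in the same half. Suppose they are $R=R_{k,c}$ and $R'=R_{k,c'}$ with $c<c'$. Cancel the term from $s_R$ to $t_{R'}$ by adding the arrow $e_R\to t_{R'}$. Cancel the term from $s_{R'}$ to $t_R$ by including the arrows $s_{R'}\to w_{k,c}\to t_R$, the second of which is shared by all $c'$.

All these arrows are diagonal. They create no other terms, because $e_R$ has only one incoming arrow and $w_{k,c}$ has only one outgoing arrow. The left half is treated symmetrically. Thus $C$ lifts if and only if the formula is satisfiable.

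\emph{Making it knot-like.} Let $G$ be the tensor product of the cones of $U^N$ and $V^N$ over $S$. The complex $C'=C\otimes G$ becomes acyclic after inverting either variable, and its generators form four translates of those of $C$. Put
\[
C''=\R_1\oplus C'\oplus\overline{C'} .
\]
This is symmetric and knot-like. Choose $N$, and an even shift of the gradings of $C'$, so that one translate of $C$ is far in bigrading from all other generators of $C''$. Both can be taken of polynomial size.

A lift of $C$ gives a lift of $C''$. Conversely, in a lift of $C''$, the equations used above involve only generators of the isolated translate, so they again give a satisfying assignment. Finally, all rectangles have sides of length at least $2$, so $C''$ lifts to $\R_2$ without any added arrows.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The local equivalence class of $C(-1,1,2,-1,1,c)$}
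The cases $c=2$ and $c=3$ are worked out in \cite{Pop}. The tips $1$, $2$ and $4$ are good for every $c$. At the tip $5$ we have $\alpha_1=-2$. This tip is good if $c<0$ or $c\ge3$, and is not good if $c=1$. If $c=2$, its radius is $2$ and $(\alpha_2,\beta_2)=(2,0)$, so it is not good. When $c=-1$ there is one more tip, and it is good. The class is therefore realizable exactly when $c\notin\{1,2\}$.

\subsection{Classes in homology spheres}
The class of $C(b,-b)$ is realizable unless $b=\pm(p,1)$ with $p\le1$. For $b=\pm(2,1)$ this is consistent with the knots of Zhou \cite{Zhou} discussed in \cite[Section 3]{DHST2}. Negative exponents, as in $b=(-5,2)$, are allowed.

Although $C((1,1),-(1,1))$ is not realizable, the parameter $(1,1)$ does occur. Both tips of the symmetric sequence
\[
(1,1),\ -(2,0),\ (2,0),\ -(1,1)
\]
are good.

Realizability cannot be decided from the reduction modulo $UV$. For the sequence
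\[
(1,0),\ (2,1),\ -(2,1),\ -(1,0),
\]
the reduction is a sum of two single arrows and one generator, which lifts to $S$. But the first tip has $\alpha_1=\beta_1=0$, so no knot in any homology sphere has this class.

\subsection{Sequences that need $n\log n$ steps}\label{sec:slow}
For a sequence $w$ of integers, let $w^*$ be its reverse with all signs changed. Let $w_0$ be empty and put
\[
w_{k+1}=(-2,\ w_k,\ 3,\ 1,\ -2,\ w_k^*,\ -2).
\]
Then $w_k$ has length $5(2^k-1)$. The central tip of $w_{k+1}$ has radius $5(2^k-1)+2$ and ends with $(\alpha_r,\beta_r)=(-2,-2)$, so it is good. By induction, every other tip is tested within $w_k$ or $w_k^*$ and is good.

For $k\ge1$, appending an entry $2$ to $w_k$ therefore gives a realizable sequence of length $2n=5\cdot2^k-4$. The sum $N_k=\sum(r_i-1)$ satisfies $N_0=0$ and $N_{k+1}=2N_k+5\cdot2^k-4$. Hence
\[
N_k=5k\,2^{k-1}-4(2^k-1)\sim n\log_2n .
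\]
By Remark~\ref{rem:compare}, every lift of this standard complex to $\R_2$ has at least $N_k$ diagonal arrows. So the algorithm of \cite{Pop} takes at least $N_k$ steps.

\begin{thebibliography}{DHST2}

\bibitem[ADS]{ADS} M. Auslander, S. Ding and \O. Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra 156 (1993).

\bibitem[DHST1]{DHST1} I. Dai, J. Hom, M. Stoffregen and L. Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. 25 (2021).

\bibitem[DHST2]{DHST2} I. Dai, J. Hom, M. Stoffregen and L. Truong, \emph{Homology concordance and knot Floer homology}, arXiv:2110.14803.

\bibitem[GJ]{GJ} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem[Gol]{Gold} E. M. Gold, \emph{Complexity of automaton identification from given data}, Information and Control 37 (1978).

\bibitem[Han1]{Han1} J. Hanselman, \emph{Knot Floer homology as immersed curves}, arXiv:2305.16271.

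\bibitem[Han2]{Han2} J. Hanselman, \emph{A curve-based survey of knot Floer homology and concordance invariants}, arXiv:2609.17739.

\bibitem[HRW]{HRW} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, arXiv:1604.03466.

\bibitem[HM]{HM} K. Hendricks and C. Manolescu, \emph{Involutive Heegaard Floer homology}, Duke Math. J. 166 (2017).

\bibitem[OS]{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

\bibitem[Pop]{Pop} D. Popovi\'c, \emph{Algebraic realizability of knot Floer-like complexes}, arXiv:2306.04861.

\bibitem[Ras]{Ras} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Yos]{Yos} Y. Yoshino, \emph{The theory of L-complexes and weak liftings of complexes}, J. Algebra 188 (1997).

\bibitem[Zem]{Zem} I. Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. 119 (2019).

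\bibitem[Zho]{Zhou} H. Zhou, \emph{Homology concordance and an infinite rank free subgroup}, arXiv:2009.05145.

\end{thebibliography}

\end{document}
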